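\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{setup*}{Setup}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
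\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\coker}{coker}

\title{The Prym--Petri Theorem for Curves on Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a complex abelian surface with $\NS(X)=\ZZ H$, and let $\widetilde X\to X$ be an \'etale double cover on which $H$ stays primitive. We prove that the induced double cover of a general curve in $|H|$ has injective Prym--Petri maps, both ordinary and twisted. This gives the analogue for Prym curves of Lazarsfeld's theorem on K3 surfaces, in every genus. We also show that the general curve in $|H|$ satisfies the Gieseker--Petri theorem in all degrees, including degree $g-1$.
\end{abstract}
\maketitle

\section{Introduction}
Let $C$ be a smooth complex curve of genus $g$ and $\eta$ a line bundle of order two on $C$. Write $\pi:\widetilde C\to C$ for the associated \'etale double cover and $\tau$ for its involution. The Prym--Brill--Noether loci
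\[
V^r(C,\eta)=\{L\in\Pic(\widetilde C)\;|\;\Nm L=K_C,\ h^0(L)\geq r+1,\ h^0(L)\equiv r+1 \bmod 2\}
\]
were introduced by Welters \cite{We}. For their existence, classes and connectedness see \cite{Be}, \cite{DP}, \cite{De}, and for the twisted loci, where $\Nm L=K_C\otimes\eta$, see \cite{Ka}, \cite{Bu}. The local structure of these loci is controlled by the following maps.

\begin{defn}
Suppose that $\Nm L$ is $K_C$ or $K_C\otimes\eta$, so that $L\otimes\tau^*L\cong K_{\widetilde C}$. Sending $s\otimes t$ to the anti-invariant part of $s\cdot\tau^*t$ defines the \emph{Prym--Petri map}
\begin{align*}
\textstyle\bigwedge^2H^0(L)&\to H^0(K_C\otimes\eta)&&\text{if }\Nm L=K_C,\\
\Sym^2H^0(L)&\to H^0(K_C\otimes\eta)&&\text{if }\Nm L=K_C\otimes\eta.
\end{align*}
\end{defn}

Welters proved, by degenerating to reducible curves, that the first map is always injective when $(C,\eta)$ is general in moduli. For the classical Petri map, Lazarsfeld \cite{La} showed that much less genericity is needed: a general curve in the primitive linear system of any K3 surface of Picard rank one will do. This raises the problem of finding surfaces that play the same role for Prym curves. The natural candidates are Nikulin surfaces, but D'Evangelista and Lelli-Chiesa \cite{DL} showed that \'etale covers of curves on standard Nikulin surfaces violate Welters' theorem. We show that abelian surfaces solve the problem.

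\begin{theorem}[Theorems \ref{petri} and \ref{prympetri}]\label{main}
Let $X$ be any complex abelian surface with $\NS(X)=\ZZ H$, where $H$ is ample and $H^2=2g-2$. Let $C\in|H|$ be general.
\begin{enumerate}
\item For every line bundle $A$ on $C$, the Petri map $H^0(A)\otimes H^0(K_C\otimes A^{-1})\to H^0(K_C)$ is injective.
\item Let $\eta\in\Pic^0(X)$ have order two, let $\pi:\widetilde X\to X$ be the associated cover, and assume that $\pi^*H$ is primitive. Then the Prym--Petri map of $(C,\eta|_C)$ is injective for every $L$ with norm $K_C$ or $K_C\otimes\eta$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis in (2) holds for all $15$ choices of $\eta$ when $g$ is even, and for $12$ of them when $g$ is odd. Indeed, it fails exactly when the hyperplane $\ker\eta\subset H_1(X,\ZZ/2)$ is totally isotropic for $H$, and $H$ has type $(1,g-1)$. The hypothesis cannot be dropped (Example \ref{sharp}).
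\end{remark}

\begin{remark}
Knutsen, Lelli-Chiesa and Mongardi \cite{KLM} and Bayer and Li \cite{BL} studied the dimensions of the Brill--Noether loci of curves in $|H|$. Away from degree $g-1$, part (1) goes back to unpublished work of Paris (see the discussion in \cite{KLM}), and we claim no novelty there. The difficulty lies in Euler characteristic zero. Every line bundle in part (2) is of this kind.
\end{remark}

Combining Theorem \ref{main} with the description of tangent spaces in \cite{We}, \cite{DP} and the existence theorem of \cite{Be} gives the following.

\begin{corollary}
For $(C,\eta)$ as in Theorem \ref{main}, put $\rho=g-1-\binom{r+1}{2}$. If $\rho<0$, then $V^r(C,\eta)$ is empty. Otherwise it is nonempty of pure dimension $\rho$ and is smooth away from $V^{r+2}(C,\eta)$.
\end{corollary}

\subsection*{Strategy}
As in \cite{La}, generic smoothness lets us vary the curve together with the line bundle. No walls occur for the primitive class, so the Fourier--Mukai transform takes a line bundle with $\chi=0$ and $k$ sections to a sheaf on a curve $\Gamma$ in the dual surface that needs $k$ generators at the origin. In positive rank, this exchange of sections for singularities is used in \cite{Ch}.

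A Petri relation that survives the variation of the curve becomes a rational function on $\Gamma$ of degree at most $k$, with poles only at the origin. In the Prym case the function is even. We do not show that such functions never exist. Instead, we bound the dimension of the family of curves $\Gamma$ that carry one, and the dimension of the family of sheaves on each $\Gamma$. The two bounds add up to less than $g$, so these sheaves miss the general curve $C$.

\begin{remark}
The first bound treats pencils as rational curves in a symmetric product, as in \cite{CK} and \cite{KLM}. The second adapts the equidimensionality argument of Kazhdan and Lusztig \cite[\S4]{KL}, which follows Spaltenstein, to ramified unitary groups.
\end{remark}

\subsection*{Organization}
Section \ref{prelim} sets up the moduli spaces and the Fourier--Mukai transform. Section \ref{reduction} converts Petri relations into rational functions. Section \ref{bounds} proves the two dimension bounds, and Section \ref{proofs} deduces Theorem \ref{main}.

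\section{Preliminaries}\label{prelim}
Throughout, $(Y,D)$ is an abelian surface with $\NS(Y)=\ZZ D$ and $D$ ample. It will be either $(X,H)$ or $(\widetilde X,\pi^*H)$.

\subsection{Sheaves on curves in the primitive class}
Let $\{D\}$ be the variety of effective divisors algebraically equivalent to $D$. It is smooth and irreducible of dimension $D^2/2+1$. Its members are integral curves, and each is a translate of a member of $|D|$.

Let $M_Y(\chi)$ be the moduli space of rank one torsion-free sheaves of Euler characteristic $\chi$ on these curves. It is smooth and projective, with tangent space $\Ext^1(E,E)$ at $E$ \cite{Mu84}. Over the smooth curves, the support map $M_Y(\chi)\to\{D\}$ is the relative Picard scheme.

On a small analytic neighborhood $T$ of $E$ there is a universal sheaf $\mathcal E$. Its derived direct image is represented by a matrix
\[
\phi:\Oc_T^{h^0(E)}\to\Oc_T^{h^1(E)}
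\]
that vanishes at $E$. The zero scheme of $\phi$ is the stratum where $h^0=h^0(E)$. The differential
\[
d\phi:\Ext^1(E,E)\to\Hom(H^0(E),H^1(E))
\]
is the Yoneda action. If $E$ is a line bundle on a smooth curve $C$, then the restriction of $d\phi$ to the vertical tangent space $H^1(\Oc_C)$ is the transpose of the Petri map.

\subsection{The Fourier--Mukai transform}
Let $\widehat Y=\Pic^0(Y)$, with ample generator $\widehat D$, and write $P_z$ for the line bundle given by $z\in\widehat Y$. Let $\Phi$ be the transform with kernel the Poincar\'e bundle \cite{Mu81}, and put $\widehat E=\Phi(E)[1]$.

\begin{lemma}\label{fm}
Let $E\in M_Y(\chi)$. If $\chi<0$, then $\widehat E$ is a $\mu$-stable torsion-free sheaf. For $\chi=0$, the transform is an isomorphism $M_Y(0)\cong M_{\widehat Y}(0)$.
\end{lemma}
\begin{proof}
Consider the Bridgeland stability conditions $\sigma_t=\sigma_{(0,tD)}$ of \cite{Br}. They share a heart, the tilt of $\operatorname{Coh}(Y)$ at slope zero. By \cite[Theorem 3.8]{YY}, the functor $\Phi[1]$ identifies $\sigma_t$-semistable objects of Chern character $(0,D,\chi)$ with $\sigma_{t'}$-semistable objects of Chern character $(-\chi,\widehat D,0)$, where $tt'=2/D^2$.

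An object of the heart whose first Chern class is the ample generator has minimal positive degree. It is therefore semistable exactly when it has no nonzero subobject of degree zero, and this does not depend on $t$. If such an object has $\mathcal H^{-1}\neq0$, then $\mathcal H^0$ has finite length and the rank is negative. Hence in nonnegative rank the semistable objects are the $\mu$-stable torsion-free sheaves and the pure one-dimensional sheaves.
\end{proof}

Let $\CC_0$ be the skyscraper sheaf at the origin of $\widehat Y$. Base change and the Koszul complex give functorial identifications
\begin{equation}\label{basechange}
H^i(E)=\operatorname{Tor}_{1-i}(\CC_0,\widehat E)=\Ext^{i+1}(\CC_0,\widehat E).
\end{equation}
Pulling $\phi$ back along $z\mapsto E\otimes P_z$ gives a minimal presentation of $\widehat E$ at the origin, which we also denote by $\phi$.

\begin{lemma}\label{finite}
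Fix $\Gamma\in\{\widehat D\}$. The support map $M_Y(0)\to\{D\}$ is finite on the locus where $\widehat E$ is supported on $\Gamma$.
\end{lemma}
\begin{proof}
This locus is the compactified Jacobian of $\Gamma$. Suppose that it contains a complete curve along which the support of $E$ is constant. A point of $Y$ off that support gives $P\in\Pic^0(\widehat Y)$ with $H^0(\widehat E\otimes P)=0$ along the whole curve. This is impossible, because the theta divisor $\{h^0>0\}$ on the compactified Jacobian of an integral curve is ample \cite{So}.
\end{proof}

\subsection{The Prym involution}
Now let $(Y,D)=(\widetilde X,\pi^*H)$. The covering involution $\tau$ is a translation. Define an involution of $M_Y(0)$ by
\[
\iota(E)=\tau^*\sExt^1(E,\Oc_Y),
\]
and let $N$ be its fixed locus, which is smooth and projective. Invariant divisors descend to $X$, so the support map gives a morphism $N\to\{H\}$.

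The fiber over a smooth curve $C$ consists of the line bundles $L$ on $\widetilde C=\pi^{-1}(C)$ with $L\otimes\tau^*L\cong K_{\widetilde C}$. Its tangent space is the anti-invariant part $H^1(\Oc_{\widetilde C})^-=H^0(K_C\otimes\eta)^*$. We give $L$ the \emph{sign} $\epsilon=-1$ if $\Nm L=K_C$, and $\epsilon=1$ if $\Nm L=K_C\otimes\eta$.

By the compatibility of $\Phi$ with duality and translations \cite[\S3]{Mu81}, there is a fixed $Q\in\Pic^0(\widehat Y)$ such that $E\in N$ if and only if
\begin{equation}\label{selfdual}
\widehat E\cong Q\otimes(-1)^*\sExt^1(\widehat E,\Oc_{\widehat Y}).
\end{equation}
Since $\widehat E$ is simple, this isomorphism is unique up to a scalar.

The next lemma extends the skew-symmetric structure found by Mumford \cite{Mum71} from $N$ to a neighborhood of $N$. For a matrix $A$ of functions on an $\iota$-invariant neighborhood $T$, write $A^*=\iota^*A^T$.

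\begin{lemma}\label{hermitian}
Let $L\in N$ lie over a smooth curve, with sign $\epsilon$ and $h^0(L)>0$. Then $\phi$ can be chosen so that:
\begin{enumerate}
\item $\phi^*=\epsilon\phi$;
\item for $\xi\in H^1(\Oc_{\widetilde C})$, the matrix $d\phi(\xi)$ is that of the form $(s,t)\mapsto\langle\xi,s\cdot\tau^*t\rangle$ on $H^0(L)$;
\item near $0\in\widehat Y$, the identification $\coker\phi=\coker\phi^*$ agrees with \eqref{selfdual} up to a unit of $\Oc_{\widehat Y,0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an isomorphism of families $\theta:\mathcal E\to\iota^*\tau^*\sExt^1(\mathcal E,\Oc)$. The fibers are simple, so its transpose is $\theta^t=c\theta$ for a unit $c$ on $T$ with $c\cdot\iota^*c=1$. Thus $c(L)=\pm1$. Replacing $\theta$ by $\theta+c(L)\theta^t$, we may assume $\theta^t=\pm\theta$.

By relative duality, $\theta$ induces an isomorphism of minimal complexes, given by invertible matrices $(A,B)$ with $B\phi=\phi^*A$. It is homotopic to $\epsilon'(B^*,A^*)$ for some sign $\epsilon'$. Homotopic maps of minimal complexes agree at $L$, so we may average and assume $B=\epsilon'A^*$. Then $(B\phi)^*=A^*\phi=\epsilon'B\phi$. Replace $\phi$ by $B\phi$. After rescaling, (2) holds because $B(L)$ is Serre duality. Statement (3) holds because an isomorphism between two families of simple sheaves is unique up to a unit on the base.

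It remains to see that $\epsilon'=\epsilon$. For $0\neq s\in H^0(L)$, the nonzero differential $s\cdot\tau^*s$ has $\tau$-eigenvalue $-\epsilon$. Choose $\xi$ with the same eigenvalue and $\langle\xi,s\cdot\tau^*s\rangle\neq0$. We have $d\iota(\xi)=-\tau^*\xi=\epsilon\xi$, so $\epsilon\,d\phi(\xi)^T=\epsilon'\,d\phi(\xi)$. Evaluating at $(s,s)$ gives $\epsilon'=\epsilon$.
\end{proof}

\section{Reduction to Rational Functions}\label{reduction}
We treat the two parts of Theorem \ref{main} in parallel.

\begin{notation}
In the \emph{linear case}, $(Y,D)=(X,H)$, $S=M_X(\chi)$ with $\chi\leq0$, and $\mathsf M$ is the space of all matrices of the size of $\phi$. In the \emph{Prym case}, $(Y,D)=(\widetilde X,\pi^*H)$, $S=N$, and $\mathsf M$ is the space of matrices with $A^T=\epsilon A$.

In both cases $S$ is smooth and maps to the $g$-dimensional variety $\{H\}$, and $\phi|_S$ takes values in $\mathsf M$. A point $L\in S$ over a smooth curve is \emph{degenerate} if $d\phi:T_LS\to\mathsf M$ is not surjective. The degenerate points form a constructible set.
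\end{notation}

\subsection{Generic smoothness}

\begin{lemma}\label{sard}
For general $C\in\{H\}$, every nondegenerate $L\in S$ over $C$ has injective Petri map in the linear case, and injective Prym--Petri map in the Prym case.
\end{lemma}
\begin{proof}
The nondegenerate points with a given value of $h^0$ form a smooth locally closed subscheme of $S$, with tangent spaces $\ker d\phi$. Only finitely many values occur. By generic smoothness, $\ker d\phi$ surjects onto $T_C\{H\}$ at every such point over a general $C$. Hence $T_LS$ is the sum of $\ker d\phi$ and the vertical tangent space, and the latter already surjects onto $\mathsf M$. The transpose of this surjection is the map in question.
\end{proof}

\subsection{The function attached to a degenerate point}
Take linear coordinates $x,y$ at $0\in\widehat Y$, and put $R=\CC[[x,y]]$ and $\mm=(x,y)$. A bar denotes pullback by $-1$. Thus $A^*=\bar A^T$ for matrices over $R$.

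\begin{proposition}\label{function}
There are no degenerate points with $\chi<0$. Let $L$ be a degenerate point with $\chi=0$ and $h^0(L)=k$, and let $\Gamma$ be the support of $\widehat L$. Then the normalization of $\Gamma$ carries a rational function $f$ of degree $d$, with $2\leq d\leq k$, all of whose poles lie over the origin. In the Prym case $\Gamma$ is symmetric, and we can take $\bar f=f$.
\end{proposition}
\begin{proof}
Put $G=\widehat L$. By \eqref{basechange} and Serre duality, the transpose of $d\phi$ on the full tangent space of $M_Y(\chi)$ is the composition map
\begin{equation}\label{compose}
\Ext^1(\CC_0,G)\otimes\Hom(G,\CC_0)\to\Ext^1(G,G).
\end{equation}
This is the connecting map obtained by applying $\Hom(G,-)$ to the universal extension
\[
0\to G\to G'\to\Ext^1(\CC_0,G)\otimes\CC_0\to0.
\]
Its kernel therefore consists of the maps $\kappa_f:G/\mm G\to G'/G$ induced by the elements $f\in\Hom(G,G')$, and $\kappa_f=0$ exactly when $f$ is a scalar. The sheaf $G'$ is pure, since $\Hom(\CC_0,G')=0$.

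If $\chi<0$, then $G$ and $G'$ have the same double dual, which is $\mu$-stable by Lemma \ref{fm}. So every $f$ is a scalar, and $L$ is nondegenerate.

Let $\chi=0$. Then $G$ and $G'$ are torsion-free of rank one on $\Gamma$, and $f$ is a rational function. Away from the origin it preserves $G$, so it is regular on the normalization there. Suppose that $f$ is nonconstant, of degree $d$. Then $d\geq2$, as $\widehat Y$ has no rational curves. For general $t\in\CC$, the cokernel of $f-t:G\to G'$ has length $k$ and is nonzero at $d$ distinct points. Thus $d\leq k$. This settles the linear case.

In the Prym case, \eqref{selfdual} shows that $\Gamma$ is symmetric. By Lemma \ref{hermitian}(1), $d\phi$ takes $\iota$-invariant vectors to $\epsilon$-symmetric matrices and anti-invariant vectors to $(-\epsilon)$-symmetric matrices. Since $L$ is degenerate, there is a nonzero $\kappa=\epsilon\kappa^T$ orthogonal to $d\phi(T_LN)$ under the trace pairing. It is then orthogonal to the whole image of $d\phi$. So it lies in the kernel of \eqref{compose}, and $\kappa=\kappa_f$ for some $f$. We claim that $\bar f\in\Hom(G,G')$ and
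\begin{equation}\label{parity}
\kappa_{\bar f}=\epsilon\kappa_f^T.
\end{equation}
Given this, $f+\bar f$ is even and has $\kappa_{f+\bar f}=2\kappa\neq0$, so it is the required function.

Away from the origin, $f$ preserves $G$ and hence its dual, so $\bar f$ preserves $G$ by \eqref{selfdual}. At the origin, lift the endomorphisms $xf$ and $yf$ of $\coker\phi$ to matrices $A_1$ and $A_2$ over $R$. There are matrices $B_1,B_2,U$ with
\[
A_i\phi=\phi B_i,\qquad yA_1-xA_2=\phi U,\qquad yB_1-xB_2=U\phi,
\]
where the third equation follows from the others because $\phi$ is injective. Under the Koszul identification \eqref{basechange}, we have $\kappa_f=U(0)$ up to a sign independent of $f$. The matrices $B_1^T,B_2^T$ induce $xf,yf$ on the dual module $\coker\phi^T$. Hence $-B_1^*,-B_2^*$ induce $x\bar f,y\bar f$ on $\coker\phi^*=\coker\phi$, and so $\bar f\in\Hom(G,G')$. Applying $*$ to the third equation gives
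\[
y(-B_1^*)-x(-B_2^*)=\phi\cdot\epsilon U^*,
\]
which proves \eqref{parity}.
\end{proof}

\section{Proof of the Dimension Bounds}\label{bounds}
In this section $\chi=0$. We bound first the curves $\Gamma$ that can occur in Proposition \ref{function}, and then the sheaves on a fixed $\Gamma$.

\subsection{Bounding the curves}

\begin{proposition}\label{curves}
Consider the curves $\Gamma\in\{\widehat D\}$ whose normalization carries a function $f$ of degree $d\geq2$ with all poles over the origin. They form a family of dimension at most $d-2$. Those for which $\Gamma$ is symmetric and $f$ can be taken even form a family of dimension at most $d/2-1$.
\end{proposition}
\begin{proof}
The fibers of $f$ define a map $\PP^1\to\Sym^d\widehat Y$ that is birational onto its image. The image is a rational curve through $o=d[0]$. It determines $\Gamma$, and its general point is a reduced cycle.

The class $\widehat D$ induces an ample line bundle on $\Sym^d\widehat Y$. Its degree on a curve is the intersection of $\widehat D$ with the effective cycle that the curve sweeps out in $\widehat Y$. This degree is always at least $\widehat D^2$, and it equals $\widehat D^2$ for our curves. So they cannot degenerate to reducible or nonreduced cycles. By bend and break \cite[II.5]{Ko}, only finitely many of them pass through $o$ and a second given point. An irreducible $b$-dimensional family of them therefore sweeps out a variety $\Sigma$ of dimension $b+1$.

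Every point of $\Sigma$ is rationally equivalent to $o$. By Mumford's theorem \cite{Mum68}, the two-form induced by the symplectic form of $\widehat Y$ vanishes on $\Sigma$. Now $\Sigma$ lies in the locus of cycles with sum zero, which at reduced cycles is symplectic of dimension $2d-2$. Thus $b+1\leq d-1$. If $f$ is even, then $d$ is even and $\Sigma$ lies in the locus of cycles $\sum_{i=1}^{d/2}([z_i]+[-z_i])$. At reduced cycles this locus is symplectic of dimension $d$, so $b+1\leq d/2$.
\end{proof}

\subsection{Bounding the lattices}

\begin{setup*}
Fix $\Gamma\in\{\widehat D\}$, and let $S_\Gamma\subset S$ be the locus where the transform is supported on $\Gamma$. By Lemma \ref{finite},
\begin{equation}\label{fiberdim}
\dim S_\Gamma\leq\dim\{H\}=g.
\end{equation}
Let $L\in S_\Gamma$ lie over a smooth curve, with $h^0(L)=k\geq2$. Put
\[
c_k=\begin{cases}k-2&\text{in the Prym case with }\epsilon=-1,\\ k-1&\text{otherwise.}\end{cases}
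\]
Choose $x$ so that it does not divide $\det\phi$. Up to a unit, $\det\phi$ is then a Weierstrass polynomial
\[
w=y^m+a_1y^{m-1}+\dots+a_m,\qquad a_i\in x\CC[[x]],\quad m\geq k.
\]
Let $\Oc=R/(w)$ be the completed local ring of $\Gamma$, and let $\Kc$ be its total ring of fractions, a product of Laurent series fields. Put $\Lambda=\coker\phi$ and $V=\Lambda\otimes\Kc$. A \emph{lattice} is a finitely generated $\Oc$-submodule spanning $V$.

In the Prym case we have $\bar w=(-1)^mw=\epsilon^kw$. The formula
\begin{equation}\label{form}
h(u,v)=\bar u^T\phi^{-1}v\;dx\wedge dy
\end{equation}
defines a perfect pairing on $\Lambda$ with values in the dualizing module $\omega=(w^{-1}R/R)\,dx\wedge dy$. It satisfies $\overline{h(u,v)}=\epsilon h(v,u)$, and we extend it to $V$.

Let $\Xc$ be the space of lattices of relative index zero with respect to $\Lambda$ in the linear case, and the space of self-dual lattices in the Prym case. It is a countable union of projective varieties. Let $\Xc_k\subset\Xc$ be the locus of lattices with exactly $k$ minimal generators.
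\end{setup*}

Replacing the completed stalk of $\widehat L$ by another lattice defines a gluing map
\[
\operatorname{gl}_L:\Xc\to S_\Gamma.
\]
In the Prym case it lands in $N$ by \eqref{selfdual} and Lemma \ref{hermitian}(3). Two lattices with the same image differ by a rational function whose zeros and poles lie over the origin. There are countably many such functions up to scalars, so $\operatorname{gl}_L$ has countable fibers. In particular $\dim\Xc$ is finite.

\begin{lemma}\label{isometry}
Any two free $\Kc$-modules of rank one with nondegenerate $\epsilon$-hermitian forms valued in $\omega\otimes\Kc$ are isometric.
\end{lemma}
\begin{proof}
The values of the two forms on generators differ by an invariant unit of $\Kc$. Each factor of the invariant subring is a field $\CC((t))$, over which $\Kc$ is a quadratic \'etale algebra. Norms from finite extensions of $\CC((t))$ are surjective, so the unit has the form $a\bar a$.
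\end{proof}

\begin{proposition}\label{lattices}
We have $\dim\Xc_k\leq\dim\Xc-c_k$.
\end{proposition}
\begin{proof}
We may assume $c_k>0$.

\emph{Step 1: the group.} View $V$ as an $m$-dimensional vector space over $\CC((x))$. In the linear case let $\mathbf G=\mathrm{SL}(V)$. In the Prym case, compose $h$ with the trace $\omega\to\CC[[x]]\,dx$ and divide by $dx$. This gives a $(-\epsilon)$-hermitian form $h_0$ over $\CC((x))$, and a lattice is self-dual for $h$ exactly when it is unimodular for $h_0$. Let $\mathbf G=\mathrm{SU}(V,h_0)$, a simply connected group over $\CC((x^2))$. We use the affine flag variety $\Fl$ of $\mathbf G$ and its standard properties, for which see \cite{PR}.

The stabilizer of $\Lambda'\in\Xc$ is a parahoric subgroup. Its reductive quotient is $\mathrm{SL}(\Lambda'/x\Lambda')$ in the linear case, $\mathrm{SO}(\Lambda'/x\Lambda')$ if $\epsilon=-1$, and $\mathrm{Sp}(\Lambda'/x\Lambda')$ if $\epsilon=1$. Multiplication by $y+a_1/m$ is a topologically nilpotent element $\gamma\in\Lie\mathbf G$. Let $\Fl_\gamma\subset\Fl$ be the set of Iwahori subgroups whose Lie algebra contains $\gamma$.

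A $\CC[[x]]$-submodule of $V$ is an $\Oc$-module exactly when $\gamma$ preserves it. So if $\Xc'$ is the intersection of $\Xc$ with one orbit of the loop group of $\mathbf G$, there is a surjection
\[
q:\Fl_\gamma\to\Xc'.
\]
Its fiber over $\Lambda'$ is the Springer fiber of the nilpotent endomorphism $e$ by which $y$ acts on $\Lambda'/x\Lambda'$.

If $\Lambda'\in\Xc_k$, then $\dim\ker e=k$. The Springer fiber surjects onto $\PP(\ker e)$ for $\mathrm{SL}$ and $\mathrm{Sp}$, and onto the isotropic lines in $\ker e$ for $\mathrm{SO}$. Hence the fibers of $q$ over $\Xc_k$ have dimension at least $c_k$. It suffices to prove that $\dim\Fl_\gamma\leq\dim\Xc'$.

\emph{Step 2: $\Xc'$ contains a lattice for which $e$ is regular.} In the linear case, take a free $\Oc$-lattice of index zero. Then $e$ has a single Jordan block.

In the Prym case, suppose that $\phi_0^*=\epsilon\phi_0$ and $\det\phi_0=w$. By \eqref{form} and Lemma \ref{isometry}, $\coker\phi_0$ embeds in $V$ as a self-dual lattice. If $\bar w=\epsilon w$, take $\phi_0=(w)$, which gives a single Jordan block. Otherwise $\epsilon=-1$ and $m$ is even. The even series $a_m$ can then be written as $b\bar b$ with $b\in x\CC[[x]]$, and we take
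\[
\phi_0=\begin{pmatrix}y&b\\-\bar b&(w-a_m)/y\end{pmatrix}.
\]
Here $e$ has Jordan type $(m-1,1)$, which is regular in $\mathfrak{so}_m$.

We still have to move this lattice into $\Xc'$. A unimodular form over $\CC[[x]]$ is determined by its reduction, so the unitary group of $h_0$ is transitive on unimodular lattices. By surjectivity of norms and Hilbert's Theorem 90, the elements $a/\bar a$ with $a\in\Kc^\times$ realize every determinant in that group. Multiplication by one of them takes our lattice into $\Xc'$ and preserves the Jordan type of $e$.

\emph{Step 3: $\Fl_\gamma$ is connected by lines.} For each simple affine root $\alpha$, the variety $\Fl$ is a $\PP^1$-bundle over the variety of parahoric subgroups of type $\alpha$. Call the fibers \emph{$\alpha$-lines}. At a point of $\Fl_\gamma$, the image of $\gamma$ in the reductive quotient of the corresponding parahoric is nilpotent, so it lies in the one-dimensional nilradical of a Borel subalgebra. This image defines a section $s_\alpha$ of a line bundle on $\Fl_\gamma$. If $s_\alpha$ vanishes at a point, the $\alpha$-line through that point lies in $\Fl_\gamma$. If it does not, the line has no other point in $\Fl_\gamma$.

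Join $I,I'\in\Fl_\gamma$ by a minimal gallery $I=I_0,\dots,I_l=I'$. The affine root decomposition in a common apartment shows that $\Lie I\cap\Lie I'\subset\Lie I_j$ for all $j$. Thus every $I_j$ lies in $\Fl_\gamma$, and so do the lines joining consecutive ones.

\emph{Step 4: moving a subvariety along a line.} Let $Z\subset\Fl_\gamma$ be an irreducible projective variety of dimension $n$. Let $\ell\subset\Fl_\gamma$ be an $\alpha$-line through a point $p\in Z$. We claim that $\ell$ lies in an irreducible projective subvariety of $\Fl_\gamma$ of dimension at least $n$.

If $s_\alpha$ vanishes on $Z$, take the union of the $\alpha$-lines meeting $Z$. Otherwise let $Z_0$ be a component through $p$ of the zero locus of $s_\alpha|_Z$, so that $\dim Z_0=n-1$. If $Z_0$ is a union of $\alpha$-lines, then $\ell\subset Z$ and we take $Z$. If it is not, the union of the $\alpha$-lines meeting $Z_0$ has dimension $n$. This proves the claim.

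By Steps 3 and 4, every point of $\Fl_\gamma$ lies on an irreducible subvariety of dimension at least $n$. Apply this at the point over the lattice of Step 2. Regularity is an open condition, and the Springer fiber of a regular nilpotent is a point. So $q$ is injective near that point, and $n\leq\dim\Xc'$.
\end{proof}

\subsection{Bounding the sheaves}
We pass from lattices to sheaves by a weak form of the product formula (compare \cite{Ng}).

\begin{proposition}\label{sheaves}
Let $Z\subset S_\Gamma$ be an irreducible locally closed set of line bundles over smooth curves, all with $h^0=k\geq2$ and, in the Prym case, of the same sign. Then $\dim Z\leq g-c_k$.
\end{proposition}
\begin{proof}
The spaces $V$ attached to the points of $Z$ are all isomorphic, compatibly with $h$ in the Prym case by Lemma \ref{isometry}. The same holds at the geometric generic point of $Z$. Let $W\subset\Xc$ be an irreducible variety of dimension $\dim\Xc$. Its lattices lie between $x^n\Lambda$ and $x^{-n}\Lambda$ for some $n$, so gluing them in at the generic point involves only finitely many coefficients. We can therefore spread out to a quasi-finite dominant map $Z'\to Z$ and a morphism
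\[
\Psi:Z'\times W\to S_\Gamma.
\]
On each $\{z\}\times W$, it is an embedding of $W$ into the lattice space of $z$, followed by $\operatorname{gl}_z$.

Suppose $\Psi(z,\Lambda')=\Psi(z_0,\Lambda'_0)$. Then the sheaves on $\Gamma$ given by $z$ and $z_0$ are modifications at the origin of one and the same sheaf. In the Prym case their forms agree up to a scalar, by the uniqueness of \eqref{selfdual} for that sheaf. So the image of $z$ in $Z$ lies in $\operatorname{gl}_{z_0}(\Xc_k)$. For each $z$ there are only countably many choices of $\Lambda'$. Thus the fibers of $\Psi$ have dimension at most $\dim\Xc_k$, and \eqref{fiberdim} gives
\[
\dim Z+\dim\Xc-\dim\Xc_k\leq g.
\]
Now apply Proposition \ref{lattices}.
\end{proof}

\section{Proof of the Petri Theorems}\label{proofs}
Both parts of Theorem \ref{main} are unaffected by translating $C$, so it is enough to prove them for general $C\in\{H\}$.

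\subsection{The classical Petri map}

\begin{theorem}\label{petri}
For general $C\in\{H\}$, every line bundle on $C$ has injective Petri map.
\end{theorem}
\begin{proof}
By Serre duality we need only consider $1-g\leq\chi\leq0$. By Lemma \ref{sard}, it suffices to show that the degenerate points do not dominate $\{H\}$. Proposition \ref{function} shows that they have $\chi=0$ and $h^0=k\geq2$. For fixed $k$, Propositions \ref{function} and \ref{curves} show that the curves $\Gamma$ move in dimension at most $k-2$. By Proposition \ref{sheaves}, these degenerate points form a set of dimension at most
\[
(k-2)+g-(k-1)=g-1<\dim\{H\}.\qedhere
\]
\end{proof}

\subsection{The Prym--Petri map}

\begin{theorem}\label{prympetri}
Assume that $\pi^*H$ is primitive. For general $C\in\{H\}$, every line bundle on $\widetilde C$ with norm $K_C$ or $K_C\otimes\eta$ has injective Prym--Petri map.
\end{theorem}
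\begin{proof}
The surface $\widetilde X$ is isogenous to $X$, so $\NS(\widetilde X)=\ZZ\,\pi^*H$ and the previous sections apply. By Proposition \ref{function}, degenerate points have $h^0=k\geq2$ and give rise to even functions of degree at most $k$. By Propositions \ref{curves} and \ref{sheaves}, those with given $k$ and $\epsilon$ form a set of dimension at most
\[
\big(\lfloor k/2\rfloor-1\big)+g-c_k.
\]
This is less than $g$ unless $\epsilon=-1$ and $k=2$. Lemma \ref{sard} proves the theorem outside that case.

Finally, let $\Nm L=K_C$, let $s,t$ be a basis of $H^0(L)$, and suppose that the Prym--Petri map kills $s\wedge t$. Then $s\cdot\tau^*t=t\cdot\tau^*s$, so the function $s/t$ descends to $C$. It defines a base point free pencil in a line bundle $A$ on $C$, with $L=(\pi^*A)(B)$ for an effective divisor $B$. Taking norms gives $K_C=A^{2}(\pi_*B)$. By the base point free pencil trick, the kernel of the Petri map of $A$ contains $H^0(K_C\otimes A^{-2})\neq0$. This contradicts Theorem \ref{petri}.
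\end{proof}

\begin{example}\label{sharp}
Suppose that $\pi^*H$ is divisible by two, so that $g$ is odd. The norm $\Pic^0(\widetilde X)\to\Pic^0(X)$ is surjective. Hence for any smooth $C\in|H|$ there is a line bundle $A$ on $\widetilde X$ of class $\frac12\pi^*H$ with $\Nm A=\Oc_X(C)$. Its restriction to $\widetilde C$ has norm $K_C$ and at least $\chi(A)=(g-1)/2$ sections. For $g\geq13$ we have $\binom{(g-1)/2}{2}>g-1$, so the Prym--Petri map of this line bundle is not injective.
\end{example}

\end{document}
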